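\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gv}{\mathfrak{v}}
\newcommand{\Pos}{\mathrm{Pos}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic stability in the energy space for multi-solitons of the Landau-Lifshitz equation}
\author{Claude}
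\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Bahri's theorem on the asymptotic stability, around and between the solitons, of well-separated and ordered sums of dark solitons for the one-dimensional easy-plane Landau-Lifshitz equation. A B\"acklund transformation, which amounts to solving a scalar differential equation for an angle, removes the solitons one at a time. The remaining solution has small energy and decays locally by the monotonicity of the momentum. The theorem follows by induction on the number of solitons. The only results that we quote are the well-posedness and the orbital stability proved by de Laire and Gravejat.
\end{abstract}

\section{Introduction}

This paper concerns the Landau-Lifshitz equation with an easy-plane anisotropy
\begin{equation}
\tag{LL}\label{LL}
\partial_t m + m \times (\partial_{xx} m - m_3 e_3) = 0,
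\end{equation}
where $m = (m_1,m_2,m_3) : \R \times \R_+ \to \S^2$ is the magnetization of a one-dimensional ferromagnet and $(e_1,e_2,e_3)$ is the canonical basis of $\R^3$. The flow conserves the energy
$$E(m) := \int_\R e(m), \qquad e(m) := \frac12 \big( |\partial_x m|^2 + m_3^2 \big),$$
and $\boE(\R)$ denotes the set of maps from $\R$ to $\S^2$ with finite energy. The equation is invariant under the rotations $\Omega_\theta$ of angle $\theta$ around $e_3$. For $|c|<1$ and $s = \pm 1$, it has the soliton solution $u_{c,s}(x-ct)$, with
$$u_{c,s}(x) := \big( s c \sech(\nu_c x), \ \tanh(\nu_c x), \ s \nu_c \sech(\nu_c x) \big), \qquad \nu_c := (1-c^2)^{1/2},$$
whose energy is $2\nu_c$.

De Laire and Gravejat \cite{DeLGr} proved that sums of solitons with non-zero speeds are orbitally stable when they are well separated and ordered by speed. Bahri then obtained their asymptotic stability, for one soliton in \cite{Bahri1} and for $N$ solitons in \cite{Bahri2}. This proof, the only one that we know of, follows Martel, Merle and Tsai \cite{MMT} and B\'ethuel, Gravejat and Smets \cite{BGS}. A limit solution is built from the weak continuity of the flow. It is shown to be exponentially localized, and then smooth. It is finally identified through two Liouville type theorems, one of which rests on virial estimates for the linearized equation around a soliton. For the Gross-Pitaevskii equation, Kowalczyk and Martel \cite{KM} have simplified the Liouville theorem, and Holmer and Malik \cite{HM} have replaced it by direct virial estimates.

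Our proof needs none of these steps. It uses instead the integrability of \eqref{LL} (see \cite{FT}), through a single B\"acklund transformation. Transformations of this kind for \eqref{LL} are classical, as is their permutability (see e.g.\ \cite{Adler,Borisov}, and \cite{MS} for deformations of the Heisenberg model akin to \eqref{eq:modified} below). We claim no novelty for this algebra, but we check all the identities that we need. The idea of transferring stability from the vacuum to a soliton by such a transformation is that of Merle and Vega \cite{MV} for the Korteweg-de Vries equation. It was developed for other models in \cite{MPego,MPeli,AMP,KY}, among others. The monotonicity formula that we apply to small solutions is the one in \cite{DeLGr,Bahri1,Bahri2}.

\subsection{The hydrodynamical framework}

When $|m_3|<1$, we write $\check m := m_1 + i m_2 = (1-v^2)^{1/2} e^{i\varphi}$ and define the hydrodynamical pair $\gv := (v,w)$ by
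\begin{equation}
\label{def:vw}
v := m_3, \qquad w := \partial_x \varphi = \frac{(m \times \partial_x m)_3}{1-m_3^2}.
\end{equation}
This pair is measured in $X(\R) := H^1(\R) \times L^2(\R)$, and \eqref{LL} becomes
\begin{equation}
\tag{HLL}\label{HLL}
\partial_t v = \partial_x \big( (v^2-1) w \big), \qquad
\partial_t w = \partial_x \Big( \frac{\partial_{xx} v}{1-v^2} + \frac{v (\partial_x v)^2}{(1-v^2)^2} + v (w^2-1) \Big).
\end{equation}
For $c \neq 0$, the pair of $u_{c,s}$ is $s Q_c = s (v_c,w_c)$, where $v_c(x) := \nu_c \sech(\nu_c x)$ and $w_c := c v_c/(1-v_c^2)$. Given speeds $\gc$, positions $\ga$ and signs $\gs$, we set
$$S_{\gc,\ga,\gs} := \sum_{j=1}^N s_j Q_{c_j}(\cdot - a_j), \qquad \Pos(L) := \big\{ \ga \in \R^N : a_{j+1} > a_j + L \text{ for } 1 \le j < N \big\}.$$
For $\ga \in \Pos(L)$ with $L$ large, $R_{\gc,\ga,\gs} \in \boE(\R)$ is the map with pair $S_{\gc,\ga,\gs}$ and $\varphi(0)=0$.

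In the whole paper, we fix signs $\gs \in \{\pm 1\}^N$, non-zero speeds $\gc^0$ and a number $\gamma$ such that
$$-1 < -\gamma < c_1^0 < \dots < c_N^0 < \gamma < 1.$$

\subsection{Asymptotic stability in the original framework}

As in \cite{DeLGr}, the energy space carries the distance
$$d_\boE(g,h) := |\check g(0) - \check h(0)| + \| g' - h' \|_{L^2} + \| g_3 - h_3 \|_{L^2}.$$
We write $g(t) \rightsquigarrow h$ when, as $t \to +\infty$,
$$g(t) \to h \ \text{ in } L^\infty_{\rm loc}(\R), \qquad \partial_x g(t) \rightharpoonup \partial_x h \ \text{ in } L^2(\R), \qquad g_3(t) \rightharpoonup h_3 \ \text{ in } L^2(\R).$$
If $E(g(t))$ is bounded, the first convergence implies the other two.

\begin{thm}
\label{thm:main}
There exist $\alpha_0, L_0 > 0$, depending only on $\gc^0$ and $\gamma$, with the following property. Let $\ga^0 \in \Pos(L_0)$, let $m^0 \in \boE(\R)$ satisfy $d_\boE(m^0, R_{\gc^0,\ga^0,\gs}) \le \alpha_0$, and let $m \in \boC^0(\R_+,\boE(\R))$ be the solution to \eqref{LL} with datum $m^0$. There are non-zero speeds $\tilde c_1, \dots, \tilde c_N$, with
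$$\tilde c_0 := -\gamma < \tilde c_1 < \dots < \tilde c_N < \tilde c_{N+1} := \gamma,$$
for which the following statements hold.

$(i)$ For $1 \le j \le N$, there exist $a_j, \theta_j \in \boC^1(\R_+,\R)$ such that $a_j'(t) \to \tilde c_j$, $\theta_j'(t) \to 0$ and
\begin{equation}
\label{conv:around}
\Omega_{\theta_j(t)} \, m(\cdot + a_j(t), t) \rightsquigarrow u_{\tilde c_j, s_j}.
\end{equation}

$(ii)$ Let $b : \R_+ \to \R$ be any function such that, for some $1 \le j \le N+1$,
\begin{equation}
\label{cond:b}
\tilde c_{j-1} < \liminf_{t \to +\infty} \frac{b(t)}{t} \le \limsup_{t \to +\infty} \frac{b(t)}{t} < \tilde c_j.
\end{equation}
Then there exists $\theta : \R_+ \to \R$ such that
\begin{equation}
\label{conv:between}
\Omega_{\theta(t)} \, m(\cdot + b(t), t) \rightsquigarrow e_2.
\end{equation}
If $b$ is Lipschitz, we can take $\theta \in \boC^1(\R_+,\R)$ with $\theta'(t) \to 0$.
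\end{thm}

This is Theorem 1.1 of \cite{Bahri2}, with each term of the sums there converging separately. The number $\gamma$ only matters in the two exterior regions $j=1$ and $j=N+1$ of $(ii)$. Around the solitons, and between any two of them, the choice $\gamma = (1+\max_j |c_j^0|)/2$ gives constants depending on $\gc^0$ alone.

\begin{remark}
The statement in the arXiv version of \cite{Bahri2} omits the signs $s_j$ in the limits, and once has $a_j$ in place of $b_j$. Besides these misprints, we have changed two points which cannot hold as printed.

$(a)$ The angle in \eqref{conv:between} cannot be the angle $\theta_j$ of \eqref{conv:around}. Already for $m = u_{c,1}(x-ct)$, the limit to the left of the soliton would be $-e_2$.

$(b)$ One cannot take $\gamma = 1$ with $\alpha_0$ depending only on $\gc^0$. Indeed, add to the sum a soliton with speed $c$ close to $-1$, that is, take $m^0 = R_{(c,\gc^0),(a,\ga^0),(1,\gs)}$. As $a \to -\infty$, the distance $d_\boE(m^0,R_{\gc^0,\ga^0,\gs})$ tends to $2 (2\nu_c)^{1/2}$, which is as small as we wish. When all the gaps are large, statement $(i)$ for $N+1$ solitons shows that the additional soliton persists. It travels to the left of the other ones with a limit speed larger than $-1$, and \eqref{conv:between} fails along its trajectory.
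\end{remark}

\subsection{Asymptotic stability in the hydrodynamical framework}

The same argument gives Theorem 1.2 of \cite{Bahri2}, with the same proviso on the exterior regions.

\begin{thm}
\label{thm:hydro}
There exist $\alpha_0, L_0>0$, depending only on $\gc^0$ and $\gamma$, with the following property. Let $\ga^0 \in \Pos(L_0)$ and $\| \gv^0 - S_{\gc^0,\ga^0,\gs} \|_{X(\R)} \le \alpha_0$, and let $\gv$ be the solution to \eqref{HLL} on $\R_+$ with datum $\gv^0$. There exist non-zero speeds $-\gamma < \tilde c_1 < \dots < \tilde c_N < \gamma$ and $\ga \in \boC^1(\R_+,\R^N)$ such that $a_j'(t) \to \tilde c_j$, and such that $\varepsilon(\cdot,t) := \gv(\cdot,t) - S_{\tilde\gc,\ga(t),\gs}$ satisfies
$$\varepsilon(\cdot + a_j(t),t) \rightharpoonup 0 \quad \text{and} \quad \varepsilon(\cdot + b(t),t) \rightharpoonup 0 \quad \text{in } X(\R),$$
as $t \to +\infty$, for $1 \le j \le N$ and for every function $b$ as in \eqref{cond:b}.
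\end{thm}

In particular, the modulated speeds $c_j(t)$ of \cite{Bahri2} can be taken constant. The numbers $\tilde c_j$ will be read off from the initial datum.

\subsection{Plan of the paper}

Section 2 states the results of \cite{DeLGr} on which we rely. In Section 3, we deduce the theorems from a classification of the limit profiles of the solution, and we prove this classification by removing the solitons one by one. Section 4 constructs the transformation that removes a soliton, and shows that it applies $N$ times to our initial data.

\section{Orbital stability in the hydrodynamical framework}

We consider data $m^0 \in \boE(\R)$ whose hydrodynamical pair satisfies
\begin{equation}
\label{cond:data}
\| \gv^0 - S_{\gc^0,\ga^0,\gs} \|_{X(\R)} \le \alpha \quad \text{for some } \ga^0 \in \Pos(L).
\end{equation}
The letter $A$ denotes constants that do not depend on $\alpha$, $L$, $\ga^0$ or $m^0$. The next theorem, which is also the starting point of \cite{Bahri2}, provides the solution in Theorems \ref{thm:main} and \ref{thm:hydro}.

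\begin{thm}[\cite{DeLGr}]
\label{thm:DLG}
$(i)$ Let $m^0 \in \boE(\R)$ with $\max |m_3^0| < 1$. On a maximal interval $[0,T_{\max})$, there is a unique solution $m \in \boC^0([0,T_{\max}),\boE(\R))$ to \eqref{LL} with datum $m^0$ and $|m_3|<1$ which is a limit of smooth solutions in $\boC^0([0,T],\boE(\R))$ for each $T<T_{\max}$. Its energy is constant, and its pair $\gv$ is the solution to \eqref{HLL} with datum $\gv^0$.

$(ii)$ Let $\eta>0$. If \eqref{cond:data} holds with $\alpha$ small enough and $L$ large enough, depending only on $\gc^0$ and $\eta$, then $T_{\max} = +\infty$, and there exists $\ga^* \in \boC^1(\R_+,\R^N)$ such that, for all $t \ge 0$,
\begin{equation}
\label{eq:orbital}
\| \gv(\cdot,t) - S_{\gc^0,\ga^*(t),\gs} \|_{X(\R)} \le \eta \quad \text{and} \quad \max_j |(a_j^*)'(t) - c_j^0| \le \eta.
\end{equation}
\end{thm}

The assumption of Theorem \ref{thm:main} reduces to \eqref{cond:data}, uniformly in $\ga^0$.

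\begin{lem}
\label{lem:data}
If $\ga^0 \in \Pos(L)$ with $L$ large, and $\delta := d_\boE(m^0,R_{\gc^0,\ga^0,\gs})$ is small, then \eqref{cond:data} holds with $\alpha = A \delta$.
\end{lem}

\begin{proof}
Set $R := R_{\gc^0,\ga^0,\gs}$ and $g := m^0 - R$. Since $\| g_3 \|_{H^1} \le \delta$, both $|R_3|$ and $|m_3^0|$ stay away from $1$. By \eqref{def:vw}, it suffices to show that $\| \, |g| \, |R'| \, \|_{L^2} \le A \delta$.

As $m^0$ and $R$ take values in $\S^2$, we have $g \cdot R' = - m^0 \cdot g'$. On $[a_j^0-1,a_j^0+1]$ we also have $|g - g(a_j^0)| \le \delta$ and $|g_3| \le \delta$. Hence the $L^2$-norm of $g_1(a_j^0) R_1' + g_2(a_j^0) R_2'$ on this interval is at most $A \delta$. For $L$ large, $R(\cdot + a_j^0)$ is $\boC^1$-close on $[-1,1]$ to a rotation of $u_{c_j^0,s_j}$ around $e_3$, and the first two components of $u_{c_j^0,s_j}'$ are linearly independent there because $c_j^0 \ne 0$. Therefore $|g(a_j^0)| \le A \delta$, and $|g(x)| \le A \delta (1+|x-a_j^0|^{1/2})$ for all $j$ and $x$. We conclude with the bound $|R'(x)| \le A \sum_j \exp(-\nu_{c_j^0} |x-a_j^0|)$.
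\end{proof}

We say that $m : \R \times \R_+ \to \S^2$ is an \emph{admissible solution} if its energy is finite and constant, and if there are smooth solutions $m^k : \R \times [0,k] \to \S^2$ to \eqref{LL} which converge to $m$ in $\boC^0([0,T],H^1(-T,T))$ for every $T>0$. Nothing is required of $m^k$ at spatial infinity. The solution in Theorem \ref{thm:DLG} $(ii)$ is admissible.

Compactness will come from the following elementary estimate. Let $g$ be continuous with $\partial_t g = \partial_x p + q$, and assume that $\partial_x g$, $p$ and $q$ are bounded by $M$ in $L^2(x-1,x+1)$ at all times between $t_1$ and $t_2$. Mollifying in space at scale $\ell \le 1$ changes $g(x,t)$ by $O(M \ell^{1/2})$, and yields a function whose time derivative is $O(M \ell^{-3/2})$. With $\ell = |t_1-t_2|^{1/2}$, this gives
\begin{equation}
\label{eq:holder}
|g(x,t_1) - g(y,t_2)| \le A M \big( |x-y|^{1/2} + |t_1-t_2|^{1/4} \big) \quad \text{for } |x-y| \le 1, \ |t_1-t_2| \le 1.
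\end{equation}
Since $\partial_t m = - \partial_x (m \times \partial_x m) + m_3 \, m \times e_3$, admissible solutions are uniformly continuous on $\R \times \R_+$.

\section{Asymptotic stability around and between the solitons}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:hydro}}

For $|c|<1$, consider the unit vector $f_c := (\nu_c,0,-c)$. We call $c$ an \emph{eigenvalue} of a map $m \in \boE(\R)$ if the scalar differential equation
\begin{equation}
\label{eq:angle}
\beta' = f_c \cdot \Omega_{-\beta} \, m
\end{equation}
has a solution $\beta : \R \to \R$ for which $n := \Omega_{-\beta} \, m$ tends to $\pm e_2$ as $x \to \pm\infty$. For example, $c$ is an eigenvalue of $u_{c,s}$, with $\beta = 0$. The name refers to the Lax pair of \eqref{LL}, but no spectral theory is involved below.

\begin{prop}
\label{prop:eigen}
Let $\eta>0$ be such that the intervals $I_j := [c_j^0-\eta,c_j^0+\eta]$ are disjoint and contained in $(-1,1)$. If \eqref{cond:data} holds with $\alpha$ small enough and $L$ large enough, depending only on $\gc^0$ and $\eta$, then $m^0$ has an eigenvalue in each $I_j$.
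\end{prop}

A sequence $(x_k,t_k)$ \emph{has speed} $\sigma$ if $t_k \to +\infty$ and $x_k/t_k \to \sigma$. A \emph{limit profile at speed} $\sigma$ of an admissible solution $m$ is a locally uniform limit on $\R^2$ of $m(\cdot+x_k,\cdot+t_k)$ along such a sequence. By the Arzel\`a-Ascoli theorem, every such sequence has a subsequence that produces a limit profile. A limit profile is \emph{trivial} if it is a constant vector of $\S^1 \times \{0\}$. It is a \emph{soliton of speed} $c$ if it equals $\Omega_\theta u_{c,s}(x-y-ct)$ for some constants $\theta$, $y$ and $s$. We set $\epsilon_\gamma := (1-\gamma)/24$.

\begin{prop}
\label{prop:profiles}
Let $m$ be an admissible solution. Assume that $m(\cdot,0)$ has $N \ge 0$ distinct eigenvalues $c_1,\dots,c_N$, and that
$$E(m) \le \epsilon_\gamma + 2 \sum_{j=1}^N \nu_{c_j}.$$
If $|\sigma| \le \gamma$ and a limit profile of $m$ at speed $\sigma$ is not trivial, then $\sigma \in \{c_1,\dots,c_N\}$ and this profile is a soliton of speed $\sigma$.
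\end{prop}

We first derive the theorems from these two propositions. Choose $\eta \le \min_j \nu_{c_j^0}/2$ so small that the intervals $I_j$ are disjoint and contained in $(-\gamma,\gamma) \setminus \{0\}$, and that $|\nu_c - \nu_{c_j^0}| \le \epsilon_\gamma/(4N)$ for $c \in I_j$. We may assume \eqref{cond:data}: we use Lemma \ref{lem:data} for Theorem \ref{thm:main}, and we take any $m^0$ with pair $\gv^0$ for Theorem \ref{thm:hydro}. For $\alpha$ small and $L$ large, \eqref{eq:orbital} holds, $m^0$ has eigenvalues $\tilde c_j \in I_j$, and
$$E(m^0) \le \frac{\epsilon_\gamma}{2} + 2 \sum_{j=1}^N \nu_{c_j^0} \le \epsilon_\gamma + 2 \sum_{j=1}^N \nu_{\tilde c_j}.$$
Hence Proposition \ref{prop:profiles} applies to $m$.

\medskip
\noindent\emph{Around the solitons.}
Fix $j$ and set $u := u_{\tilde c_j,s_j}$. By \eqref{eq:orbital}, the mutual distances of the points $a_l^*(t)$ tend to infinity, so that
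$$\liminf_{t \to +\infty} \, s_j m_3(a_j^*(t),t) \ge \nu_{c_j^0} - \eta \ge \eta.$$
Moreover, the accumulation points of $a_j^*(t)/t$ lie in $I_j$. By Proposition \ref{prop:profiles}, all the accumulation points of the relatively compact sequence $(m(\cdot + a_j^*(k),\cdot+k))_{k \in \N}$ belong to the compact family of solitons $\Omega_{-\theta} u(x-y-\tilde c_j t)$ with $\theta \in \R$ and $v_{\tilde c_j}(y) \ge \eta$. The distance of the sequence to this family therefore tends to $0$. In other words, there exist $\theta^k \in \R$ and $x_k = a_j^*(k) + O(1)$ such that
\begin{equation}
\label{eq:discrete}
\Omega_{\theta^k} \, m(x+x_k,t+k) \to u(x - \tilde c_j t) \quad \text{locally uniformly on } \R \times [0,1].
\end{equation}
We can assume that $\vartheta_k := \theta^{k+1} - \theta^k \in [-\pi,\pi]$. The numbers $y_k := x_{k+1} - x_k - \tilde c_j$ are bounded. Compare \eqref{eq:discrete} at rank $k$ and $t=1$ with \eqref{eq:discrete} at rank $k+1$ and $t=0$. Any accumulation point $(\vartheta,y)$ of $(\vartheta_k,y_k)$ satisfies $\Omega_\vartheta u(\cdot+y) = u$, so that $(\vartheta_k,y_k) \to (0,0)$. With $\zeta(t) := 3t^2-2t^3$, we set, for $0 \le t \le 1$,
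$$a_j(k+t) := x_k + \tilde c_j t + \zeta(t) y_k, \qquad \theta_j(k+t) := \theta^k + \zeta(t) \vartheta_k.$$
These functions are of class $\boC^1$, with $a_j' \to \tilde c_j$ and $\theta_j' \to 0$, and \eqref{eq:discrete} gives \eqref{conv:around}.

\medskip
\noindent\emph{Between the solitons.}
Under \eqref{cond:b}, Proposition \ref{prop:profiles} shows that all the limit profiles along sequences $(b(t_k),t_k)$ are trivial. Choose $\theta(t)$ so that $e^{i\theta(t)} \check m(b(t),t) \in i \R_+$. Then $\Omega_{\theta(t)} m(\cdot+b(t),\cdot+t) \to e_2$ locally uniformly on $\R^2$, which proves \eqref{conv:between}. If $b$ is Lipschitz, this convergence also gives $\theta(k+t) - \theta(k) \to 0$ modulo $2\pi$, uniformly for $0 \le t \le 1$. We can then replace $\theta$ by an interpolation of the values $\theta(k)$, as above. This completes the proof of Theorem \ref{thm:main}.

Finally, $\gv$ is bounded in $X(\R)$ by \eqref{eq:orbital}. In view of \eqref{def:vw}, the convergences \eqref{conv:around} and \eqref{conv:between} imply that $\gv(\cdot+a_j(t),t) \rightharpoonup s_j Q_{\tilde c_j}$ and $\gv(\cdot+b(t),t) \rightharpoonup 0$. The sum $S_{\tilde\gc,\ga(t),\gs}$ has the same weak limits, and Theorem \ref{thm:hydro} follows. \qed

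\subsection{Classification of the limit profiles}

We now prove Proposition \ref{prop:profiles}. Given $|c|<1$, we introduce the rotation
$$\Sigma n := (c n_1 + \nu_c n_3, \ -n_2, \ \nu_c n_1 - c n_3).$$
It is the half-turn that exchanges $e_3$ and $f_c$. The next proposition, proved in Section 4, removes one eigenvalue together with the energy of the corresponding soliton.

\begin{prop}
\label{prop:removal}
Let $m$ be an admissible solution and let $c$ be an eigenvalue of $m(\cdot,0)$. There exist an admissible solution $\tilde m$ and uniformly continuous maps $n : \R \times \R_+ \to \S^2$ and $\beta, \tilde\beta : \R \times \R_+ \to \R$ with the following properties.

$(i)$ In the sense of distributions,
\begin{equation}
\label{eq:BT}
\begin{aligned}
m &= \Omega_\beta \, n, & \partial_x \beta &= \tilde m_3, & \partial_t \beta &= - (\tilde m \times \partial_x \tilde m)_3,\\
\tilde m &= \Omega_{\tilde\beta} \, \Sigma n, \qquad & \partial_x \tilde\beta &= m_3, \qquad & \partial_t \tilde\beta &= - (m \times \partial_x m)_3.
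\end{aligned}
\end{equation}

$(ii)$ We have $n(x,0) \to \pm e_2$ as $x \to \pm\infty$, and $\partial_t n + c \, \partial_x n = \partial_x r$ with $r \in L^\infty(\R_+,L^2(\R))$.

$(iii)$ We have $E(\tilde m) = E(m) - 2\nu_c$, and each eigenvalue $d \neq c$ of $m(\cdot,0)$ is an eigenvalue of $\tilde m(\cdot,0)$.
\end{prop}

We combine it with two lemmas.

\begin{lem}
\label{lem:small}
If $m$ is admissible with $E(m) \le \epsilon_\gamma$, and if $|\sigma| \le \gamma$, then all the limit profiles of $m$ at speed $\sigma$ are trivial.
\end{lem}

\begin{lem}
\label{lem:step}
In the setting of Proposition \ref{prop:removal}, assume that all the limit profiles of $\tilde m$ at speed $\sigma$ are trivial. If a limit profile of $m$ at speed $\sigma$ is not trivial, then it is a soliton of speed $c$, and $\sigma = c$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:profiles}]
We argue by induction on $N$. The case $N=0$ is Lemma \ref{lem:small}. For $N \ge 1$, take $c = \sigma$ if $\sigma$ is one of the $c_j$, and $c = c_1$ otherwise. The solution $\tilde m$ given by Proposition \ref{prop:removal} satisfies the assumptions with the $N-1$ remaining eigenvalues, none of which equals $\sigma$. Its limit profiles at speed $\sigma$ are thus trivial, and Lemma \ref{lem:step} concludes.
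\end{proof}

Since the order of removal depends on $\sigma$, we never have to compute a multi-soliton.

\begin{proof}[Proof of Lemma \ref{lem:small}]
Set $\kappa := (1-\gamma)/8$. We have $v^2 \le \int_\R |v \, \partial_x v| \le E(m) \le \kappa/3$, so that the pair $(v,w)$ is well defined and bounded in $X(\R)$. For smooth solutions, \eqref{HLL} gives the conservation law for the momentum
\begin{equation}
\label{eq:momentum}
\partial_t (vw) + \partial_x F = \partial_{xx} \Big( \frac{v \, \partial_x v}{1-v^2} \Big), \qquad 2F := v^2 + (1-3v^2) w^2 + \frac{3-v^2}{(1-v^2)^2} (\partial_x v)^2.
\end{equation}

Let $(x_k,t_k)$ have speed $\sigma$ and produce a limit profile. Passing to a subsequence, we may assume that $t_{k+1}/t_k \to +\infty$. The slopes $(x_{k+1}-x_k)/(t_{k+1}-t_k)$ then tend to $\sigma$. After discarding finitely many terms, we find a piecewise affine function $b$ on $\R_+$ with $b(t_k) = x_k$ and $|b'| \le (1+\gamma)/2 = 1-4\kappa$.

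Let $\Phi(x) := \tanh(\kappa x/2)$, for which $|\Phi''| \le \kappa \Phi'$. We test \eqref{eq:momentum} against $\Phi(x-b(t))$. To do so, we insert a cut-off in space, pass to the limit in the smooth approximations, and remove the cut-off, all the densities being bounded in $L^1(\R)$. With $\Phi$ and its derivatives evaluated at $x-b(t)$, we obtain
$$\Big[ \int_\R \Phi \, v w \Big]_0^T = \int_0^T \!\! \int_\R \Big( \Phi' \, (F - b' v w) + \Phi'' \, \frac{v \, \partial_x v}{1-v^2} \Big).$$
The left-hand side is bounded independently of $T$. On the other hand, we have pointwise
$$2 (F - b' vw) - \frac{2 \kappa |v \, \partial_x v|}{1-v^2} \ge 4\kappa (v^2+w^2) - \kappa w^2 + 3 (\partial_x v)^2 - 2\kappa \big( v^2 + (\partial_x v)^2 \big) \ge 4 \kappa \, e(m).$$
Hence $\int_0^\infty \int_\R \Phi'(x-b(t)) \, e(m) \, dx \, dt < +\infty$. As $b$ is Lipschitz, $e(m)(\cdot+x_k,\cdot+t_k)$ tends to $0$ in $L^1_{\rm loc}(\R^2)$. The limit profile thus satisfies $\partial_x m = 0$ and $m_3 = 0$. Passing to the limit in $\partial_t m = - \partial_x (m \times \partial_x m) + m_3 \, m \times e_3$, we see that it is also independent of time.
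\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
\emph{Step 1. Any sequence $(x_k,t_k)$ with speed $\sigma$ has a subsequence along which the translates of $n$ converge to $\pm e_2$ or to some $u_{c,s}(x-y-ct)$, and those of $m$ converge to a fixed rotation of this limit around $e_3$.}

Up to a subsequence, the translates of $m$, $\tilde m$, $n$, and those of $\beta$, $\tilde\beta$ modulo $2\pi$, converge locally uniformly. The translates of $\partial_x m$ and $\partial_x \tilde m$ converge weakly in $L^2_{\rm loc}(\R^2)$. The limits, which we denote by the same letters in this step, therefore satisfy \eqref{eq:BT}. By assumption $\tilde m$ is trivial, so that $\beta$ is constant, and $\Sigma n = (\cos\xi,-\sin\xi,0)$ with $\xi - \tilde\beta$ constant. It follows that
$$n = (c \cos\xi, \ \sin\xi, \ \nu_c \cos\xi), \qquad \partial_x \xi = \nu_c \cos\xi, \qquad \partial_t \xi = - (n \times \partial_x n)_3 = - c \, \partial_x \xi.$$
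Either $\cos\xi \equiv 0$, or $\sin\xi = \tanh(\nu_c(x-y-ct))$ and $\cos\xi = s \sech(\nu_c(x-y-ct))$ for some $y$ and $s$. This is the claim.

\smallskip
\emph{Step 2. If the limit of $n$ is $u_{c,s}(x-y-ct)$, then $\sigma = c$.}

Shifting $x_k$, we may assume that $y=0$. Fix $\chi \in \boC_c^\infty(\R)$ with $\chi \ge 0$ and $\int_\R \chi = 1$. Set $\ell_k := t_k^{3/4}$ and
$$G_k(t) := \int_\R n_2 \big( x_k + c(t-t_k) + \ell_k z, t \big) \chi(z) \, dz.$$
By Proposition \ref{prop:removal} $(ii)$ and the Cauchy-Schwarz inequality, $G_k' = O(\ell_k^{-3/2})$, so that $G_k(t_k) - G_k(0) = O(t_k^{-1/8})$. If $\sigma \neq c$, the limits of $n(\cdot,0)$ at infinity give $G_k(0) \to \sgn(\sigma-c)$, and then $G_k(t_k) \to \sgn(\sigma-c)$.

Suppose that $\sigma<c$, and take $\chi$ supported in $(1,2)$. For $k$ large, $n_2(\cdot,t_k)$ is positive on $[x_k+1,x_k+2]$, and negative somewhere in $[x_k+\ell_k,x_k+2\ell_k]$. Let $z_k$ be its first zero to the right of $x_k+2$. The sequence $(z_k,t_k)$ has speed $\sigma$, and any limit of $n$ along it satisfies $n_2(0,0) = 0$ and $n_2(x,0) \ge 0$ for $-1 \le x \le 0$. This contradicts Step 1, according to which $n_2(0,0) = 0$ forces $n_2(x,0) = \tanh(\nu_c x)$.

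If $\sigma>c$, we take $\chi$ supported in $(-2,-1)$, and for $z_k$ the last zero to the left of $x_k-2$. The limit now satisfies $n_2(0,0)=0$ and $n_2(x,0) \le 0$ for $0 \le x \le 1$, which is again impossible.
\end{proof}

\section{The B\"acklund transformation}

\subsection{Algebraic identities}

We fix $|c|<1$ and write $\nu := \nu_c$ and $f := f_c$, so that $e_3 \cdot f = -c$ and $e_3 \times f = \nu e_2$. For a map $n$ with values in $\S^2$, we set
$$v := e_3 \cdot n, \qquad \tilde v := f \cdot n, \qquad J(n) := n \times \partial_x n + \tilde v \, e_3 + v f + (c - v \tilde v) \, n.$$
Replacing $n$ by $\Sigma n$ exchanges $v$ and $\tilde v$, and $J(\Sigma n) = \Sigma J(n)$. The equation
\begin{equation}
\label{eq:modified}
\partial_t n + \partial_x J(n) = 0
\end{equation}
is therefore invariant under $\Sigma$. It plays for \eqref{LL} the role that the modified Korteweg-de Vries equation plays in the Miura transformation. In this subsection, we assume that
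\begin{equation}
\label{eq:static}
m = \Omega_\beta \, n, \qquad \tilde m = \Omega_{\tilde\beta} \, \Sigma n, \qquad \partial_x \beta = \tilde v, \qquad \partial_x \tilde\beta = v.
\end{equation}
Then $m_3 = v$, $\tilde m_3 = \tilde v$, and
\begin{equation}
\label{eq:dm}
\partial_x m = \Omega_\beta (\partial_x n + \tilde v \, e_3 \times n), \qquad \partial_x \tilde m = \Omega_{\tilde\beta} \Sigma (\partial_x n + v f \times n).
\end{equation}
In particular,
\begin{equation}
\label{eq:flux}
\begin{aligned}
(m \times \partial_x m)_3 &= e_3 \cdot (n \times \partial_x n) + \tilde v (1-v^2) = e_3 \cdot J(n),\\
(\tilde m \times \partial_x \tilde m)_3 &= f \cdot (n \times \partial_x n) + v (1-\tilde v^2) = f \cdot J(n).
\end{aligned}
\end{equation}

\begin{lem}
\label{lem:algebra}
If $n$ is of class $H^1_{\rm loc}$ in space, then
\begin{equation}
\label{eq:energy}
e(m) - e(\tilde m) = \nu \, \partial_x n_2.
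\end{equation}
If $n$ and $\beta$ are smooth in $(x,t)$, then
\begin{equation}
\label{eq:miura}
\Omega_{-\beta} \big( \partial_t m + m \times (\partial_{xx} m - m_3 e_3) \big) = \partial_t n + \partial_x J(n) + \big( \partial_t \beta + f \cdot J(n) \big) \, e_3 \times n.
\end{equation}
\end{lem}

\begin{proof}
We expand the squares in \eqref{eq:dm}. Since $\tilde v^2 (1-v^2) + v^2$ is symmetric in $v$ and $\tilde v$, we are left with
$$e(m) - e(\tilde m) = \partial_x n \cdot \big( (\tilde v e_3 - v f) \times n \big).$$
As $\tilde v e_3 - v f = n \times (e_3 \times f) = \nu \, n \times e_2$ and $(n \times e_2) \times n = e_2 - n_2 n$, this is \eqref{eq:energy}.

Next, differentiating \eqref{eq:dm} gives
$$\Omega_{-\beta} \, \partial_{xx} m = \partial_{xx} n + \partial_x \tilde v \, e_3 \times n + 2 \tilde v \, e_3 \times \partial_x n + \tilde v^2 (v e_3 - n).$$
The left-hand side of \eqref{eq:miura} is thus equal to
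$$\partial_t n + n \times \partial_{xx} n + \partial_x \tilde v \, (e_3 - v n) - 2 v \tilde v \, \partial_x n + \big( \partial_t \beta + v (1-\tilde v^2) \big) \, e_3 \times n.$$
With $h := f - \tilde v n$, we also have
$$\partial_x J(n) = n \times \partial_{xx} n + \partial_x \tilde v \, (e_3 - v n) + \partial_x v \, h + (c - v \tilde v) \, \partial_x n.$$
In view of \eqref{eq:flux}, it remains to check that
$$\big( f \cdot (n \times \partial_x n) \big) \, n \times e_3 = \partial_x v \, h + (c + v \tilde v) \, \partial_x n.$$
The vectors $\partial_x n$ and $h$ are orthogonal to $n$, so that $\partial_x n \times h = (f \cdot (n \times \partial_x n)) \, n$. The left-hand side above is therefore $(\partial_x n \times h) \times e_3 = \partial_x v \, h - (h \cdot e_3) \, \partial_x n$, and $h \cdot e_3 = - c - v \tilde v$.
\end{proof}

We next compare the equations \eqref{eq:angle} for $m$ and $\tilde m$ at another parameter $d \in (-1,1) \setminus \{c\}$. Set $\mu := \nu_d$. The angle $\beta+\delta$ solves \eqref{eq:angle} for $m$ with parameter $d$ if and only if
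$$\delta' = \mu (n_1 \cos\delta + n_2 \sin\delta) - d v - \tilde v.$$
Since $\nu n_1 = \tilde v + c v$, this is equivalent to the following Riccati equation for $\tau := \tan(\delta/2)$, on the projective line $\R \cup \{\infty\}$:
\begin{equation}
\label{eq:riccati}
2 \tau' = p + 2 \mu n_2 \tau - q \tau^2, \qquad
\begin{cases}
\nu p := (\mu-\nu) \tilde v + (\mu c - \nu d) v,\\
\nu q := (\mu+\nu) \tilde v + (\mu c + \nu d) v.
\end{cases}
\end{equation}
By symmetry, $\tilde\beta + \tilde\delta$ solves \eqref{eq:angle} for $\tilde m$ with parameter $d$ if and only if $\tilde\tau := \tan(\tilde\delta/2)$ solves
\begin{equation}
\label{eq:riccati2}
2 \tilde\tau' = \tilde p - 2 \mu n_2 \tilde\tau - \tilde q \tilde\tau^2,
\end{equation}
where $\tilde p$ and $\tilde q$ are obtained from $p$ and $q$ by exchanging $v$ and $\tilde v$. The number
$$K := \frac{\mu c - \nu d}{\mu+\nu}$$
is non-zero and has the sign of $c-d$, because $c \mapsto c/\nu_c$ is increasing. The first statement below is a form of Bianchi's permutability formula.

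\begin{lem}
\label{lem:bianchi}
$(i)$ If $\tau$ solves \eqref{eq:riccati}, then $\tilde\tau = K/\tau$ solves \eqref{eq:riccati2}.

$(ii)$ The function $2 \arctan(K e^{\nu x})$ solves \eqref{eq:angle} for the map $u_{c,1}$ with parameter $d$.
\end{lem}

\begin{proof}
We have $\mu^2 c^2 - \nu^2 d^2 = \mu^2 - \nu^2$, that is $K (\mu c + \nu d) = \mu - \nu$. Hence $p = K \tilde q$ and $\tilde p = K q$. The diffeomorphism $\tau \mapsto K/\tau$ of the projective line therefore maps \eqref{eq:riccati} to \eqref{eq:riccati2}.

For $(ii)$, take $m = n = u_{c,1}$ and $\beta = 0$, so that $\tilde v = 0$ and $v = \nu \sech(\nu x)$. For $\tau = K e^{\nu x}$, the right-hand side of \eqref{eq:riccati} is
\[
K \sech(\nu x) \big( (\mu+\nu) + \mu (e^{2\nu x} - 1) - (\mu-\nu) e^{2\nu x} \big) = 2 \nu K e^{\nu x} = 2 \tau'. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:removal}}

\emph{Step 1. Smooth solutions.}
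Let $m$ be a smooth solution on $\R \times [0,T]$, and let the values $\beta(0,0)$ and $\tilde\beta(0,0)$ be given. With $n = \Omega_{-\beta} m$, we wish to solve
$$\partial_x \beta = f \cdot n, \qquad \partial_t \beta = - f \cdot J(n).$$
Once $\partial_x n$ is replaced by its expression $\Omega_{-\beta} \partial_x m - \tilde v \, e_3 \times n$ from \eqref{eq:dm}, both right-hand sides are smooth functions of $(x,t,\beta)$, periodic in $\beta$. We solve the second equation along $x=0$, and then the first one for each $t$. This defines a smooth function $\beta$ on $\R \times [0,T]$, for which $D := \partial_t \beta + f \cdot J(n)$ vanishes at $x=0$. By \eqref{eq:miura},
$$\partial_x D = f \cdot \big( \partial_t n + \partial_x J(n) \big) = - D \, f \cdot (e_3 \times n).$$
Hence $D \equiv 0$, and $n$ solves \eqref{eq:modified}.

The third component of \eqref{eq:modified} allows us to define $\tilde\beta$ by $\partial_x \tilde\beta = v = f \cdot \Sigma n$ and $\partial_t \tilde\beta = - e_3 \cdot J(n) = - f \cdot J(\Sigma n)$. Since $\Sigma n$ also solves \eqref{eq:modified}, identity \eqref{eq:miura} for $(\Sigma n,\tilde\beta)$ shows that $\tilde m := \Omega_{\tilde\beta} \Sigma n$ solves \eqref{LL}. The relations \eqref{eq:BT} follow from \eqref{eq:flux}.

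\medskip
\noindent\emph{Step 2. Admissible solutions.}
Let $\beta^0$ be the solution to \eqref{eq:angle} associated with the eigenvalue $c$ of $m(\cdot,0)$. We apply Step 1 to the smooth approximations $m^k$ of $m$, with $\beta^k(0,0) = \beta^0(0)$ and $\tilde\beta^k(0,0) = 0$. The space derivatives of $\beta^k$ and $\tilde\beta^k$ are bounded by $1$, and their time derivatives by $|\partial_x m^k| + 2$. By \eqref{eq:holder}, these functions converge locally uniformly, up to a subsequence, to some $\beta$ and $\tilde\beta$. By \eqref{eq:static}, their space derivatives converge locally uniformly as well. Hence $n^k$ and $\tilde m^k$ converge in $\boC^0([0,T],H^1(-T,T))$ for every $T$. The limits satisfy \eqref{eq:BT}, \eqref{eq:modified} and \eqref{eq:static}, and $\beta(\cdot,0) = \beta^0$ by uniqueness for \eqref{eq:angle}.

Integrating \eqref{eq:energy} gives $E(\tilde m(\cdot,t)) \le E(m) + 2\nu$. By \eqref{eq:BT} and \eqref{eq:holder}, the functions $\beta$ and $\tilde\beta$ are then uniformly continuous, and so is $n$. Moreover, $v$, $\tilde v$ and $\partial_x n$ are bounded in $L^2(\R)$, so that $(ii)$ holds with $r := c n - J(n)$.

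\medskip
\noindent\emph{Step 3. Energy and eigenvalues.}
At each time, $v$ and $\tilde v$ belong to $H^1(\R)$. Thus $n_3 = v$ and $n_1 = (\tilde v + c v)/\nu$ vanish at infinity, and $n_2(\cdot,t)$ has limits in $\{-1,1\}$ at $\pm\infty$. By uniform continuity, these limits do not depend on $t$, so that $n_2(\pm\infty,t) = \pm 1$. Now \eqref{eq:energy} gives $E(\tilde m(\cdot,t)) = E(m) - 2\nu$ for all $t$. In particular, $\tilde m$ is admissible.

Finally, let $d \ne c$ be an eigenvalue of $m(\cdot,0)$, with angle $\beta^0+\delta$. At $t=0$, both $n$ and $\Omega_{-\delta} n$ tend to $\pm e_2$ at $\pm\infty$, so that $\tau \to 0$ at both ends. Lemma \ref{lem:bianchi} $(i)$ provides a solution $\tilde\beta + \tilde\delta$ to \eqref{eq:angle} for $\tilde m(\cdot,0)$ with parameter $d$, such that $\tilde\delta \to \pi$ modulo $2\pi$ at both ends. Since $\Sigma n \to \mp e_2$, we obtain $\Omega_{-\tilde\beta-\tilde\delta} \, \tilde m = \Omega_{-\tilde\delta} \Sigma n \to \pm e_2$. Hence $d$ is an eigenvalue of $\tilde m(\cdot,0)$. \qed

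\subsection{Proof of Proposition \ref{prop:eigen}}

We use a shooting argument. Let $(v,w)$ and $\varphi$ be the pair and the phase of $m^0$. In terms of $\psi := \varphi - \beta + \pi/2$, equation \eqref{eq:angle} with parameter $d$ reads
\begin{equation}
\label{eq:psi}
\psi' = w + d v - \nu_d (1-v^2)^{1/2} \sin\psi,
\end{equation}
and $n_2 = - (1-v^2)^{1/2} \cos\psi$. For $\ell>0$, let $\psi_{d,\ell}$ be the solution to \eqref{eq:psi} with $\psi_{d,\ell}(-\ell) = 0$. We fix $j$.

\medskip
\noindent\emph{Step 1. The endpoints of $I_j$.}
Let $d = c_j^0 \pm \eta$. The phase of $u_{c,1}$ goes from $-\pi/2$ to $-\pi/2 + \pi \sgn c$, and \eqref{eq:psi} is invariant under $(v,w,\psi) \mapsto -(v,w,\psi)$. By Lemma \ref{lem:bianchi} $(ii)$, equation \eqref{eq:psi} for the single soliton $s_l Q_{c_l^0}$ therefore has a solution $\Psi_l$ with exponentially attained limits
$$\Psi_l(-\infty) = 0, \qquad \Psi_l(+\infty) = \pi s_l \big( \sgn c_l^0 + \sgn(d - c_l^0) \big) \in 2\pi\Z.$$
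The sum $\Psi := \sum_l \Psi_l(\cdot - a_l^0)$ solves \eqref{eq:psi} up to the error
$$\rho := w + d v - \nu_d (1-v^2)^{1/2} \sin\Psi - \Psi'.$$
If $(v,w) = S_{\gc^0,\ga^0,\gs}$ and $a_i^0$ is a centre closest to $x$, then $|\rho(x)| \le A \sum_{l \neq i} \exp(-\nu_{c_l^0} |x-a_l^0|)$, and $|x - a_l^0| \ge L/2$ in this sum. Under \eqref{cond:data}, it follows that $\| \rho \|_{L^2} \le A (\alpha + e^{-L/A})$.

The difference $z := \psi_{d,\ell} - \Psi$ satisfies
$$|z' + (\nu_d - g) z - \rho| \le z^2, \qquad g := \nu_d \big( 1 - (1-v^2)^{1/2} \cos\Psi \big).$$
We have $0 \le g \le v^2 + 1 - \cos\Psi$, so that $\| g \|_{L^1} \le A$, and $\exp(-\int_y^x (\nu_d - g)) \le A e^{-\nu_d (x-y)}$ for $y \le x$. By the Duhamel formula, $Z(x) := \max_{[-\ell,x]} |z|$ satisfies
$$Z(x) \le A \big( |\Psi(-\ell)| + \| \rho \|_{L^2} + Z(x)^2 \big),$$
with $A$ independent of $\ell$. We now fix $\alpha$ small and $L$ large. For all large $\ell$, a continuity argument gives $Z \le 1$ on $[-\ell,+\infty)$, whence
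$$|\psi_{d,\ell}(\ell) - \Psi(+\infty)| \le 2 < \pi.$$

\medskip
\noindent\emph{Step 2. Conclusion.}
The values of $\Psi(+\infty)$ for the two endpoints of $I_j$ are consecutive multiples of $2\pi$, since only the term $l=j$ changes. By the intermediate value theorem, for each large $\ell$ there exists $d_\ell \in I_j$ such that $\psi_{d_\ell,\ell}(\ell) \in \pi + 2\pi\Z$. The corresponding map $n^\ell$ satisfies
$$n_2^\ell(\pm\ell) = \pm \big( 1 - v(\pm\ell)^2 \big)^{1/2} \to \pm 1 \quad \text{as } \ell \to +\infty,$$
and $\nu_{d_\ell} \, (n_2^\ell)' \le e(m^0)$ by \eqref{eq:energy}. Along a sequence $\ell \to +\infty$, the numbers $d_\ell$ converge to some $d \in I_j$, and the numbers $\psi_{d_\ell,\ell}(0)$ converge modulo $2\pi$. In the limit, we obtain a solution to \eqref{eq:psi} with parameter $d$ such that, for every $x \in \R$,
$$1 - \frac{1}{\nu_d} \int_x^{+\infty} e(m^0) \le n_2(x) \le -1 + \frac{1}{\nu_d} \int_{-\infty}^x e(m^0).$$
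Hence $n \to \pm e_2$ as $x \to \pm\infty$, and $d$ is an eigenvalue of $m^0$. \qed

\end{document}
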